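\documentclass[12pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\GG{\mathbb{G}}
\def\Aff{\mathbb{A}}
\def\M{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\sG{\mathsf{G}}
\def\sN{\mathsf{N}}
\def\sV{\mathsf{V}}
\def\sv{\mathsf{v}}
\def\ay{\mathbf{i}}
\def\ch{\mathrm{ch}}
\def\vol{\mathrm{vol}}

\begin{document}

\title[Nori's question and the toric symbol]{An odd zeta obstruction to lifting the toric symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C30, 14J33, 19E15}

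\begin{abstract}
We answer Nori's question on the periods of the Haar form, and its $K$-theoretic counterpart, for Laurent polynomials on smooth Fano polytopes of any dimension. It follows that the Doran--Kerr lifting theorem for tempered polynomials fails in every dimension $n\geq 6$. We also exhibit Fano manifolds, including most Grassmannians, for which the toric symbol lifts on no Laurent polynomial mirror.
\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a Laurent polynomial on $\TT=\GG_m^n$ whose Newton polytope has the origin in its interior, and let $Y\supset\TT$ be a smooth variety on which $\phi$ becomes a projective morphism to $\Aff^1$. Duistermaat and van der Kallen \cite{DvK} showed that the Haar form
\[
\Omega:=\frac{1}{(2\pi\ay)^n}\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}
\]
is holomorphic on $Y$. Its periods on $\TT$ are rational, and Nori asked when they remain so on $Y$; that is, when
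\[
\Lambda(\phi):=\left\{\textstyle\int_\gamma\Omega\;\middle|\;\gamma\in H_n(Y,\QQ)\right\}
\]
equals $\QQ$. This is Question 1 in the paper \cite{DK} of Doran and Kerr. Their Question 2 asks when the \emph{toric symbol} $\xi:=\{x_1,\ldots,x_n\}$, or another symbol with the same fundamental class, lifts from $H^n_\M(\TT,\QQ(n))$ to $H^n_\M(Y,\QQ(n))$. Such lifts account for Mahler measures, local mirror maps and Ap\'ery limits \cite{DK,Ke,GKS}.

For $n=2$, Rodriguez Villegas \cite{RV} showed that $\xi$ lifts when $\phi$ is \emph{tempered}, i.e.\ has cyclotomic edge polynomials. Doran and Kerr call $\phi$ tempered if the coordinate symbol of each proper face vanishes on the zero locus of the face polynomial. They prove that both questions have a positive answer for reflexive, regular, tempered $\phi$ over a number field when $n\leq4$, under further rationality hypotheses if $n=4$. Large classes of mirrors of Fano manifolds in these dimensions are tempered, by da Silva \cite{dS} and Ovcharenko \cite{Ov}, and in \cite{Ke} the word denotes the lifting property itself. To our knowledge it has remained open whether the Doran--Kerr theorem holds for all $n$, and whether Fano manifolds of higher dimension have mirrors on which $\xi$ lifts. We show here that both fail.

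Let $F$ be a toric Fano $n$-fold with primitive ray generators $v_i$ and toric divisors $D_i$, and let $\phi_F=\sum x^{v_i}$ be its standard mirror. We shall prove that
\begin{equation}\label{eqI1}
\Lambda(\phi_F)=\left\{\int_F\alpha\prod_i\Gamma\!\left(1+\frac{D_i}{2\pi\ay}\right)\;\middle|\;\alpha\in H^*(F,\QQ),\ c_1(F)\,\alpha=0\right\},
\end{equation}
and that each of the two questions has a positive answer exactly when
\begin{equation}\label{eqI2}
\ch_j(T_F)\in c_1(F)\cdot H^*(F,\QQ)\quad\text{for all odd }j\geq3.
\end{equation}
(See Theorems \ref{thm1} and \ref{thm2}; Corollary \ref{cor1} answers Nori's question for arbitrary coefficients.) Condition \eqref{eqI2} always holds for $n\leq5$, and fails for some $F$ in each dimension $n\geq6$, although every $\phi_F$ is reflexive, regular and tempered. For instance,
\[
\phi=x_1+x_2+x_3+\frac{1}{x_1x_2x_3}+\sum_{j=4}^6\left(x_j+\frac1{x_j}\right)\quad\text{has}\quad\Lambda(\phi)=\QQ\oplus\QQ\,\frac{\zeta(3)}{(2\pi\ay)^3}.
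\]
The obstruction is determined by the constant terms of the powers of $\phi$, so it cannot be removed by changing the mirror (Theorem \ref{thm3}). It also occurs in Picard rank one: both answers are negative for every Laurent polynomial mirror of the Grassmannian $G(k,N)$ when $3\leq k\leq N-3$ (Theorem \ref{thm4}).

The link between toric periods and the Gamma class is due to Hosono \cite{Ho} and Iritani \cite{Ir1,Ir2}. We reprove the form of it that we need, using polytope volumes as in \cite{AGIS}. The pairings in \eqref{eqI1} are those which appear as Ap\'ery limits in \cite{GGI}. The device of lifting a symbol by checking a splitting of Hodge structures and invoking Borel's theorem goes back to Beilinson \cite{Be}; cf.\ \cite[\S2]{KY}.

\section{Periods of the Haar form}

\subsection{Notation}

Laurent polynomials have complex coefficients, and the origin is always interior to their Newton polytopes. (Co)homology is rational unless otherwise indicated. A \emph{model} of $\phi$ is a smooth variety $Y$, containing $\TT$ as a dense open subset, with a projective morphism $Y\to\Aff^1$ extending $\phi$. Any two models are dominated by a third. By pullback and pushforward, neither $\Lambda(\phi)$ nor the existence of a lift of $\xi$ depends on the model.

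Write $X_\lambda\subset Y$ for the fiber over $\lambda$, $X_\lambda^*:=X_\lambda\cap\TT$, and $Y_B:=\phi^{-1}(B)$. Let $U\subset\Aff^1$ be a dense Zariski open set of regular values, and let $B_c$ be a small disk about each $c\notin U$. Over $U$ we have the local systems $\cH_j:=H_j(X_\lambda)$ and the holomorphic $(n-1)$-forms $\omega:=\Omega/d\phi$ on the fibers.

If $a_j$ is the constant term of $\phi^j$, put
\[
\varpi_\phi(\lambda):=\frac1{2\pi\ay}\sum_{j\geq0}a_j\lambda^{-j-1}.
\]
We call $\phi$ a \emph{mirror} of a Fano manifold if $\sum a_jt^j$ is the regularized quantum period of the manifold \cite{CCGK}. No restriction is placed on the number of variables.

\begin{lem}\label{lem1}
If a class in $H^n_\M(\TT,\QQ(n))$ with the same fundamental class as $\xi$ lifts to $Y$, then $\Lambda(\phi)=\QQ$.
\end{lem}
\begin{proof}
The fundamental class of the lift lies in $H^n(Y,\QQ(n))$ and in the Hodge piece $\cF^nH^n(Y,\CC)$. It is therefore represented by a logarithmic $n$-form. Logarithmic forms inject into the cohomology of $\TT$, so this form is $(2\pi\ay)^n\Omega$.
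\end{proof}

We shall use two standard facts.
\begin{itemize}
\item[(H1)] The local system of a geometric variation of Hodge structure (VHS) on $U$ is semisimple, and its isotypic components are sub-VHS \cite{De2,De3}.
\item[(H2)] The image of $H^j(Y)$ in $H^j(X_\lambda)$ is the space of monodromy invariants, as is the image of $H^j(\bar Y)$ for a smooth compactification $\bar Y$ \cite{De2}. The image of $H^j(Y_{B_c})$ is the space of invariants of the local monodromy at $c$ \cite[6.2.9]{BBD}.
\end{itemize}

\subsection{Descent to the line}

\begin{lem}\label{lem2}
$H_n(Y)$ is spanned by the images of $H_n(Y_U)$ and of the $H_n(Y_{B_c})$.
\end{lem}
\begin{proof}
Put $B_c^*=B_c\setminus\{c\}$. By Mayer--Vietoris, we must show that
\[
\bigoplus_cH_{n-1}(Y_{B_c^*})\longrightarrow H_{n-1}(Y_U)\oplus\bigoplus_cH_{n-1}(Y_{B_c})
\]
is injective. Consider the Wang sequences
\[
0\to H_0(B_c^*,\cH_{n-1})\to H_{n-1}(Y_{B_c^*})\to H_1(B_c^*,\cH_{n-2})\to0.
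\]
Since $U$ retracts onto a graph containing disjoint circles about the points $c$, the sum of the right-hand terms injects into $H_1(U,\cH_{n-2})$. So the kernel lies in the sum of the left-hand terms. Each of these injects into $H_{n-1}(Y_{B_c})$, by the dual of (H2).
\end{proof}

If $\cP$ is a $\QQ$-local system of holomorphic functions on $U$, integration against $d\lambda$ defines a map $H_1(U,\cP)\to\CC$. Its image $\Lambda(\cP)$ does not change when $U$ shrinks. Let $\cP_\phi$ be the local system of periods $\int_\beta\omega$, where $\beta\in\cH_{n-1}$.

\begin{lem}\label{lem3}
$\Lambda(\phi)=\Lambda(\cP_\phi)$, and $\varpi_\phi$ is a section of $\cP_\phi$ near $\infty$.
\end{lem}
\begin{proof}
The form $\Omega$ vanishes on every fiber, and $Y_{B_c}$ retracts onto $X_c$. So by Lemma \ref{lem2} all periods of $\Omega$ come from $H_n(Y_U)$. By Fubini, they factor through the surjection $H_n(Y_U)\to H_1(U,\cH_{n-1})$ and are obtained by integrating periods of $\omega$. The surjection $\cH_{n-1}\to\cP_\phi$ splits by (H1), and the first claim follows.

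Choose a smooth projective $\bar Y\supset Y$ on which $\phi$ extends to a morphism to $\PP^1$. The poles of $\Omega$ are simple and lie over $\infty$, so $\Omega/(\lambda-\phi)$ is holomorphic on $\bar Y\setminus X_\lambda$. For $|\lambda|\gg0$ its integral over the unit torus is $2\pi\ay\,\varpi_\phi(\lambda)$. That torus vanishes in $H_n(\bar Y)$ for weight reasons. Hence it is homologous in $\bar Y\setminus X_\lambda$ to the Leray tube over some $\beta\in\cH_{n-1}$, and $\varpi_\phi=\pm\int_\beta\omega$.
\end{proof}

Write $\langle\varpi_\phi\rangle\subset\cP_\phi$ for the $\QQ$-span of the analytic continuations of $\varpi_\phi$. We obtain a lower bound
\begin{equation}\label{eq2.1}
\Lambda(\phi)\supseteq\Lambda(\langle\varpi_\phi\rangle)
\end{equation}
which depends only on the sequence $(a_j)$.

\subsection{A criterion for irreducibility}

Let $\sN$ be the logarithm of the unipotent part of the monodromy at $\infty$.

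\begin{lem}\label{lem4}
Let $\cV$ be a geometric $\QQ$-VHS of weight $w$ on $U$. Suppose that $\cF^{p+1}\cV=0$, that $\cF^p\cV$ has rank one, and that $\sN^{2p-w}\neq0$. Then the periods of a nonzero section of $\cF^p\cV$ form an irreducible local system.
\end{lem}
\begin{proof}
Let $\cV'\subset\cV$ be any sub-VHS. Its limit mixed Hodge structure \cite{Sc} has types $(a,b)$ with $w-p\leq a,b\leq p$. So the rank of $\sN^{2p-w}$ on $\cV'$ equals the limit Hodge number $h^{p,p}$, which is at most the rank of $\cF^p\cV'$.

Taking $\cV'=\cV$, we see that $\sN^{2p-w}$ is nonzero on exactly one term $\cV_1$ of a decomposition of $\cV$ into irreducible local systems. Then $\cV_1$ is an isotypic component, hence a sub-VHS by (H1). Taking $\cV'=\cV_1$ now gives $\cF^p\cV_1=\cF^p\cV$. The periods thus form a nonzero quotient of $\cV_1^\vee$.
\end{proof}

\section{The toric mirrors}

\subsection{An explicit model}

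Let $F$ be a smooth toric Fano variety of dimension $n\geq2$, with rays $v_1,\ldots,v_m$, divisors $D_1,\ldots,D_m$, and $c_1=\sum D_i$. The polytope $\Delta=\mathrm{conv}(v_i)$ is reflexive, its only lattice points are $0$ and the $v_i$, and the vertices of each facet form a basis of $\ZZ^n$. Up to an irrelevant constant term, every Laurent polynomial with Newton polytope $\Delta$ has the form
\[
\phi=\sum_{i=1}^mq_ix^{v_i},\qquad q_i=e^{-\tau_i}\in\CC^*.
\]
The case $\tau=0$ is $\phi_F$, which is a mirror of $F$ by \cite{Gi}.

Fix a smooth projective toric variety $\PP\supset\TT$ whose fan refines the normal fan of $\Delta$. Write $\phi=f/s$, where $f$ and $s$ are sections of the line bundle of $\Delta$, and $s$ is the monomial section given by $0\in\Delta$. The zero set of $s$ is $\PP\setminus\TT$. On a boundary orbit, $f$ restricts to a face polynomial. In suitable monomial coordinates this is a unit times
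\begin{equation}\label{eq3.1}
q_{i_0}+q_{i_1}y_1+\cdots+q_{i_d}y_d,
\end{equation}
where $d$ is the dimension of the face. Hence $\{f=0\}$ is transverse to all boundary orbits; this is the regularity condition of \cite{DK}. The set $Z:=\{f=s=0\}$ is stratified by products of tori with complements of hyperplane arrangements. Put
\[
Y:=\{f=\lambda s\}\subset\PP\times\Aff^1,\qquad\text{so that}\quad Y\setminus\TT=Z\times\Aff^1.
\]
Near a point of $Z$ there are coordinates $(f,z,w)$ on $\PP$ in which $s$ is a monomial in $z$. Then $(\lambda,z,w)$ are coordinates on $Y$. So $Y$ is a model, and $Y\setminus\TT$ has normal crossings relative to $\Aff^1$.

The vertices of a proper face are linearly independent, so the sections of the line bundle given by the $x_j\,\partial\phi/\partial x_j$ have no common zero on $\PP\setminus\TT$. Thus $\phi$ has finitely many critical points, and its critical values stay bounded as $q$ ranges over a compact subset of $(\CC^*)^m$.

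\subsection{Results for Betti homology}

Take $|\lambda|$ larger than the absolute values of the critical values. Join $\lambda$ to these by paths which meet only at $\lambda$, and number them so that the local monodromies $g_1,\ldots,g_e$ have product $g_1\cdots g_e=M$, the monodromy along a large circle.

By Thom's isotopy lemma, up to homotopy one obtains $Y$ from $X_\lambda$, and $\TT$ from $X_\lambda^*$, by attaching the same Lefschetz thimbles. Hence
\[
L:=H_n(\TT,X_\lambda^*)\cong H_n(Y,X_\lambda)=L_1\oplus\cdots\oplus L_e,
\]
where $L_j$ is spanned by the thimbles over the $j^{\text{th}}$ path and $(g_j-1)L\subset L_j$. By Kouchnirenko's theorem \cite{Ko}, the total Milnor number is
\begin{equation}\label{eq3.2}
\dim L=n!\,\vol(\Delta)=\dim H^*(F).
\end{equation}

\begin{lem}\label{lem5}
The image of $H_n(Y)\to L$ is $\ker(M-1)$.
\end{lem}
\begin{proof}
The image is clearly invariant. Conversely, suppose that $M\gamma=\gamma$. In
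\[
0=(M-1)\gamma=\sum_j(g_j-1)g_{j+1}\cdots g_e\gamma
\]
the $j^{\text{th}}$ term lies in $L_j$, so every term vanishes. By descending induction, $g_j\gamma=\gamma$ for all $j$. Thus $\partial\gamma\in H_{n-1}(X_\lambda)$ is invariant under the full monodromy group. The invariants inject into the coinvariants by (H1), and these inject into $H_{n-1}(Y)$ by (H2). Since $\partial\gamma$ bounds in $Y$, it is zero.
\end{proof}

\subsection{Computing the periods}

Put $\ell=\log\lambda$. For a suitable continuous function $\rho$, the groups $L$ form a local system on the contractible region $\mathrm{Re}\,\ell>\rho(\mathrm{Re}\,\tau)$ in $\CC^m\times\CC$. Each $\gamma\in L$ gives a holomorphic function
\[
\Pi_\gamma(\tau,\ell):=\int_\gamma\Omega,\qquad\text{with}\quad\partial_\lambda\Pi_\gamma=\int_{\partial\gamma}\omega.
\]
The translations of $(\tau,\ell)$ by $2\pi\ay\ZZ^{m+1}$ act on $L$ by monodromy. The Gauss--Manin connection is regular and quasi-unipotent along $\lambda=\infty$ \cite{De1}, so there is a convergent expansion
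\begin{equation}\label{eq3.3}
\Pi_\gamma=\sum_{a}C_a(\tau,\ell)\,\lambda^{-a}.
\end{equation}
Here $a$ runs over a set of rationals which is bounded below and has bounded denominators. The $C_a$ are entire in $\tau$ and polynomial of bounded degree in $\ell$. We write $\Pi_\gamma\approx p$ if $C_a=0$ for $a<0$ and $C_0=p$.

For a divisor class $D$, put $\tilde D:=D/2\pi\ay$. Define
\[
\sG(\tau):=\prod_{i=1}^m\Gamma(1+\tilde D_i)\,e^{\tau_i\tilde D_i},\qquad
p_\alpha(\tau,\ell):=\int_F\alpha\,\sG(\tau)\,\frac{e^{\ell\tilde c_1}}{\Gamma(1+\tilde c_1)}.
\]
Let $\gamma_+\in L$ be the class given, for real $(\tau,\ell)$, by the ball $\{x\in\RR_{>0}^n\mid\phi(x)\leq\lambda\}$.

\begin{lem}\label{lem6}
$\Pi_{\gamma_+}\approx p_1$.
\end{lem}
\begin{proof}
As the $C_a$ are entire, we may fix a real $\tau$. For all real $\ell$, let $V(\ell)$ be the integral of $\Omega$ over $\{x\in\RR^n_{>0}\mid\phi\leq e^\ell\}$. Then
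\[
I(\ell):=\int_{\RR_{>0}^n}e^{-\phi/\lambda}\,\Omega=\int_0^\infty V(\ell+\log u)\,e^{-u}du.
\]
We may instead write each factor $\exp(-q_ix^{v_i}/\lambda)$ as the integral of $e^{-u_i}du_i$ over $u_i\geq q_ix^{v_i}/\lambda$. With $b_i:=\tau_i+\ell+\log u_i$, this gives
\[
I(\ell)=\frac1{(2\pi\ay)^n}\int_{\RR_{>0}^m}\vol\{y\in\RR^n\mid\langle v_i,y\rangle\leq b_i\ \forall i\}\;e^{-\sum u_i}\,du.
\]
Since $c_1$ is ample, there is a $\delta>0$ such that $\sum b_iD_i$ is ample whenever $\ell\gg0$ and $\max|\log u_i|\leq\delta\ell$. For such $u$ the volume equals $\int_F\exp(\sum b_iD_i)$. Both quantities are $O(|b|^n)$ for all $b$, so the remaining $u$ contribute $o(1)$ as $\ell\to\infty$. Integrating in $u$, we find
\[
I(\ell)=\int_F\sG(\tau)e^{\ell\tilde c_1}+o(1)=\int_0^\infty p_1(\tau,\ell+\log u)\,e^{-u}du+o(1).
\]

So $E:=V-p_1$ satisfies $\int_0^\infty E(\ell+\log u)e^{-u}du\to0$. If the lemma failed at $\tau$, then \eqref{eq3.3} would give $E(\ell)\sim C\ell^je^{b\ell}$ with $C\neq0$ and $b,j\geq0$. As $E$ has polynomial growth for $\ell\to-\infty$, dominated convergence would make the integral asymptotic to $C\,\Gamma(1+b)\ell^je^{b\ell}$. This does not tend to $0$.
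\end{proof}

\begin{prop}\label{prop1}
There is an isomorphism $H^*(F,\QQ)\cong L$ under which $\Pi_\alpha\approx p_\alpha$ for all $\alpha$, and $M$ is multiplication by $e^{c_1}$.
\end{prop}
\begin{proof}
For $\kappa\in\ZZ^m$, translating $\tau$ by $2\pi\ay\kappa$ carries $\gamma_+$ to a class with period $\approx p_\alpha$, where $\alpha=\exp(\sum\kappa_iD_i)$. These $\alpha$ span $H^*(F,\QQ)$, since this ring is generated by the $D_i$. For the same reason, and by Poincar\'e duality, $\alpha\mapsto p_\alpha$ is injective. So the span of the translates of $\gamma_+$ surjects onto $H^*(F,\QQ)$. By \eqref{eq3.2}, the span is $L$ and the surjection is bijective. Finally, $p_\alpha(\tau,\ell+2\pi\ay)=p_{e^{c_1}\alpha}(\tau,\ell)$.
\end{proof}

\begin{thm}\label{thm1}
If $c_1\alpha=0$, then $\Pi_\alpha=\int_F\alpha\,\sG(\tau)$ identically. Moreover,
\[
\Lambda(\phi)=\left\{\int_F\alpha\,\sG(\tau)\;\middle|\;\alpha\in H^*(F,\QQ),\ c_1\alpha=0\right\}.
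\]
\end{thm}
\begin{proof}
By Lemma \ref{lem5} and Proposition \ref{prop1}, for each $\tau$ the image of $H_n(Y)$ in $L$ is the kernel of $c_1$. For $\alpha$ in this image, $\Pi_\alpha$ is a period of $\Omega$ on $Y$ and so is independent of $\ell$. Hence $\Pi_\alpha=p_\alpha=\int_F\alpha\,\sG(\tau)$.
\end{proof}

This answers Nori's question for the polytope $\Delta$.

\begin{cor}\label{cor1}
$\Lambda(\phi)=\QQ$ if and only if \eqref{eqI2} holds and the $q_i$ become roots of unity after rescaling $\phi$ and the variables $x_j$.
\end{cor}
\begin{proof}
The kernel of $c_1$ is Poincar\'e dual to the graded $\QQ$-algebra $A:=H^*(F,\QQ)/(c_1)$. So $\Lambda(\phi)=\QQ$ if and only if the image of $\sG(\tau)$ in $A\otimes\CC$ lies in $A$. As $\sG(\tau)$ is unipotent, we may test this on its logarithm. Modulo $c_1$,
\begin{equation}\label{eq3.4}
\log\sG(\tau)\equiv\sum_i\frac{\tau_i}{2\pi\ay}D_i+\sum_{j\geq2}(-1)^j(j-1)!\,\frac{\zeta(j)}{(2\pi\ay)^j}\,\ch_j(T_F).
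\end{equation}
The first term is rational in $A\otimes\CC$ if and only if there are $b\in\CC$ and $y\in\CC^n$ with $\tau_i\in b+\langle v_i,y\rangle+2\pi\ay\QQ$ for all $i$. This is the stated condition on the $q_i$. The number $\zeta(j)/(2\pi\ay)^j$ is rational for even $j$. For odd $j$ it is nonzero and imaginary, so the $j^{\text{th}}$ term is rational if and only if $\ch_j(T_F)$ vanishes in $A$.
\end{proof}

\subsection{Results for motivic cohomology}

Suppose in this subsection that the $q_i$ are roots of unity, and let $K=\QQ(q_1,\ldots,q_m)$. Recall that $K^M_j(K)\otimes\QQ=0$ for $j\geq2$.

\begin{lem}\label{lem7}
$\phi$ is tempered in the sense of \cite{DK}.
\end{lem}
\begin{proof}
Multiplying an entry by a root of unity does not change a rational symbol. So by \eqref{eq3.1} we must show that $\{y_1,\ldots,y_d\}=0$ in $H^d_\M(H,\QQ(d))$, where $H=\{\sum y_j=1\}\subset\GG_m^d$. The motivic cohomology of this arrangement complement is free over that of $K$, on the symbols in fewer than $d$ of the $y_j$ \cite{Ch}. Hence
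\[
\{y_1,\ldots,y_d\}=\sum_j\{y_1,\ldots,y_{j-1},b_j,y_{j+1},\ldots,y_d\}
\]
with $b_j\in K^*\otimes\QQ$. Taking residues along all the $y_i=0$ with $i\neq j$ gives $b_j=1$.
\end{proof}

We need two consequences of Borel's theorem for the category $\mathrm{MT}(K)$ of mixed Tate motives \cite[\S1 and Prop.~2.14]{DG}. First, $\mathrm{MT}(K)$ is the heart of a $t$-structure on triangulated Tate motives, and $\mathrm{Hom}(A,B[j])=0$ for $A,B\in\mathrm{MT}(K)$ and $j\geq2$. Second, the Hodge realization is fully faithful on $\mathrm{MT}(K)$. Here the Hodge realization consists of the de Rham realization, together with the Betti realizations and comparison maps for all embeddings $K\hookrightarrow\CC$.

\begin{thm}\label{thm2}
The following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{eqI2};
\item[(b)] $\xi$ lifts to $H^n_\M(Y_K,\QQ(n))$;
\item[(c)] for some regular value $\lambda\in\CC$, the restriction of $\xi$ to $X_\lambda^*$ lifts to $H^n_\M(X_\lambda,\QQ(n))$;
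\item[(d)] $\Lambda(\phi)=\QQ$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (b) implies (c), and (d) implies (a) by Corollary \ref{cor1}.

Assume (c). The obstructions to lifting $\xi$ to $Y_\CC$ and to $X_\lambda$ are its residues in $CH^{n-1}(Z\times\Aff^1,n-1)_\QQ$ and in $CH^{n-1}(Z,n-1)_\QQ$. Restriction to the fiber sends the first to the second, and is an isomorphism by homotopy invariance. So $\xi$ lifts to $Y_\CC$, and Lemma \ref{lem1} gives (d).

Assume (a). The stratification of $Z$ and the Gysin triangles show that $Y_K$ has a mixed Tate motive. The logarithmic form $(2\pi\ay)^n\Omega$ is defined over $K$. By Corollary \ref{cor1}, it has periods in $\QQ(n)$ under every embedding of $K$. By full faithfulness it comes from a morphism $\QQ(-n)\to H^n(Y)$ in $\mathrm{MT}(K)$. By the vanishing of the higher Hom groups, this comes from some $\Xi\in H^n_\M(Y_K,\QQ(n))$. Since
\[
H^n_\M(\TT_K,\QQ(n))=\QQ\,\xi\oplus\left(K^*\otimes\textstyle\bigwedge^{n-1}\QQ^n\right),
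\]
we have $\Xi|_\TT=\{b_1x_1,\ldots,b_nx_n\}$ for some $b\in\TT(K)\otimes\QQ$.

It remains to see that $b=1$. Let $v_1,\ldots,v_n$ be the vertices of any facet, in any order. Use the coordinates $y_j=x^{v_j-v_n}$ ($j<n$) and $z=x^{-v_n}$. The facet gives a component of $Y\setminus\TT$ with uniformizer $z$, on which $q_n+\sum_{j<n}q_jy_j=0$. The residue of $\Xi|_\TT$ along this component vanishes, so
\[
\{b^{v_1-v_n}y_1,\ldots,b^{v_{n-1}-v_n}y_{n-1}\}=0
\]
in its function field. Taking further residues along $y_{n-1},\ldots,y_2$ leaves $-b^{v_1-v_n}q_n/q_1=1$ in $K^*\otimes\QQ$. Thus $b^{v_1-v_n}=1$. The edges of $\Delta$ span $\QQ^n$, so $b=1$.
\end{proof}

\subsection{Changing the mirror}

\begin{thm}\label{thm3}
Every mirror $\psi$ of $F$ satisfies $\Lambda(\psi)\supseteq\Lambda(\phi_F)$. So if \eqref{eqI2} fails, then $\Lambda(\psi)\neq\QQ$ and the toric symbol lifts to no model of $\psi$.
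\end{thm}
\begin{proof}
Take $\phi=\phi_F$. As $\Delta$ has one interior lattice point, $h^{n-1,0}(X_\lambda)=1$ \cite{Kh}. The polynomial $p_1$ has degree $n$ in $\ell$, because $\int_Fc_1^n>0$. So $\sN^{n-1}$ does not kill the section $\partial_\lambda\Pi_1$ of $\cP_\phi$. By Lemma \ref{lem4}, $\cP_\phi$ is irreducible, and hence equals $\langle\varpi_\phi\rangle=\langle\varpi_\psi\rangle$. Lemma \ref{lem3} and \eqref{eq2.1} give the inclusion. The rest follows from Corollary \ref{cor1} and Lemma \ref{lem1}.
\end{proof}

\section{Explicit cases}

\subsection{Low dimensions $(n\leq5)$}

By hard Lefschetz, $c_1\colon H^{2j-2}(F)\to H^{2j}(F)$ is onto when $2j>n$. So \eqref{eqI2} is automatic for $n\leq5$, and we get the

\begin{cor}
The toric symbol of $\phi_F$ lifts for every toric Fano manifold of dimension $2\leq n\leq5$.
\end{cor}

In higher dimensions, \eqref{eqI2} still holds for $\PP^n$, and for all products of copies of $\PP^1$ and toric del Pezzo surfaces.

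\subsection{Tempered counterexamples $(n\geq6)$}

Let $F_n=\PP^3\times(\PP^1)^{n-3}$, so that
\[
\phi_{F_n}=x_1+x_2+x_3+\frac1{x_1x_2x_3}+\sum_{j=4}^n\left(x_j+\frac1{x_j}\right).
\]
On $F_6$, let $h$ be the hyperplane class of $\PP^3$ and $\eta$ the sum of the other three hyperplane classes. Then $c_1=2(2h+\eta)$, $h^4=\eta^4=0$, $\int h^3\eta^3=6$ and $\ch_3=\frac23h^3$. The class
\[
\alpha=8h^3-4h^2\eta+2h\eta^2-\eta^3
\]
satisfies $(2h+\eta)\alpha=16h^4-\eta^4=0$. By \eqref{eq3.4},
\[
\int_{F_6}\alpha\,\sG(0)=-\frac{4\,\zeta(3)}{3(2\pi\ay)^3}\int_{F_6}\alpha h^3=\frac{8\,\zeta(3)}{(2\pi\ay)^3}.
\]
Classes of degree $>6$ are divisible by $c_1$, so Theorem \ref{thm1} yields the value of $\Lambda(\phi_{F_6})$ given in the introduction. Restriction from $F_n$ to $F_6$ preserves $c_1$ and $\ch_3$, so \eqref{eqI2} fails for all $n\geq6$. With Lemma \ref{lem7} and Theorems \ref{thm2} and \ref{thm3}, this proves the

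\begin{cor}
For every $n\geq6$, the polynomial $\phi_{F_n}$ is reflexive, regular, tempered and defined over $\QQ$, but its toric symbol lifts to no smooth fiber $X_\lambda$. Both questions have a negative answer for every mirror of $F_n$.
\end{cor}

\subsection{Grassmannians}

Let $G=G(k,N)$ be the Grassmannian of $k$-planes in $\CC^N$. It has a mirror, the Eguchi--Hori--Xiong polynomial, by \cite{MR}.

\begin{thm}\label{thm4}
If $3\leq k\leq N-3$, then $\zeta(3)/(2\pi\ay)^3\in\Lambda(\psi)$ for every mirror $\psi$ of $G$. In particular, the toric symbol lifts to no model of $\psi$.
\end{thm}

We apply the results above to $F=(\PP^{N-1})^k$, with hyperplane classes $h_1,\ldots,h_k$ and
\[
\phi=\sum_{i=1}^k\left(x_{i,1}+\cdots+x_{i,N-1}+\frac{t_i}{x_{i,1}\cdots x_{i,N-1}}\right).
\]
Put $r=\binom k2$ and $g=\dim G$, so that $n=g+2r$. Multiplication by $\sv:=\prod_{i<j}(h_i-h_j)$ sends Schur polynomials to alternants. It thereby identifies $H^*(G)$ with the alternating part of $H^*(F)$, compatibly with $c_1$. In particular,
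\[
\sv\,c_1^{g+1}=0\qquad\text{and}\qquad\nu:=(-1)^r\int_F\sv^2c_1^g=k!\int_Gc_1^g\neq0.
\]
Let $\theta_i=t_i\,\partial/\partial t_i$. We write $\sV$ for the operator $\prod_{i<j}2\pi\ay(\theta_i-\theta_j)$, followed by evaluation at the point $t^0$ where every $\log t_i$ equals $(k-1)\pi\ay$. It acts on cohomology classes through the Gauss--Manin connection. Note that
\begin{equation}\label{eq4.1}
\sV p_\alpha=(-1)^r\,p_{\sv\alpha}\big|_{t^0}.
\end{equation}
Let $\cP_G$ be the local system of periods of $\sV\omega$, on a set $U\not\ni0$ of regular values of $\phi|_{t^0}$.

We shall use the theorem of Batyrev and Stienstra \cite{Ba,St} on the class $\Omega\in H^n(\TT,X_\lambda^*;\CC)$. This class satisfies the GKZ system with parameter $0$, which here reads
\begin{equation}\label{eq4.2}
\theta_i^N\Omega=t_i(-\partial_\lambda)^N\Omega,\qquad\Big(\lambda\partial_\lambda+N\sum_i\theta_i\Big)\Omega=0.
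\end{equation}
Moreover, the Hodge piece $\cF^{n-p}$ is spanned by the monomials of degree $\leq p$ in the cone over $\Delta$. As $\Delta$ has a unimodular triangulation, these are the derivatives of $\Omega$ of order $\leq p$ in the coefficients of $\phi-\lambda$. By homogeneity, for $\lambda\neq0$ we get
\begin{equation}\label{eq4.3}
\cF^{n-p}H^n(\TT,X_\lambda^*)=\{P(\theta_1,\ldots,\theta_k)\,\Omega\mid\deg P\leq p\}.
\end{equation}

\begin{lem}\label{lem8}
$\cP_G$ is irreducible.
\end{lem}
\begin{proof}
Let $\cH'\subset H^{n-1}(X_\lambda)$ be the orthogonal complement of the image of $H^{n-1}(Y)$. It is Poincar\'e dual to $\partial L$, hence flat in $t$ as well as in $\lambda$. It contains $\omega$, by (H2) and the vanishing of $h^{0,n-1}$ for the rational variety $\bar Y$. By (H1) and (H2), $\cH'$ is complementary to the image of $H^{n-1}(Y)$. Since $H^n(Y)$ has weights $\geq n$, the coboundary therefore identifies $\cH'$ with $W_{n-1}H^n(\TT,X^*_\lambda)$. It sends $\omega$ to $\partial_\lambda\Omega$.

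At $t^0$ the symmetric group $S_k$ acts on $(\TT,X_\lambda^*)$, and it acts on $\Omega$ by a character $\chi$. Let $\cE\subset H^n(\TT,X_\lambda^*)$ be the summand on which it acts by $\chi\cdot\mathrm{sgn}$. The alternating polynomials of degree $\leq r+1$ are spanned by the Vandermonde polynomial and its product with $\sum\theta_i$. So \eqref{eq4.2} and \eqref{eq4.3} give
\[
\cF^{n-r}\cE=\CC\,\sV\Omega,\qquad\cF^{n-r-1}\cE=\CC\,\sV\Omega+\CC\,\sV\omega.
\]
The class $\sv c_1^g\in L$ comes from $H_n(Y)$, so it annihilates $W_{n-1}$. By Theorem \ref{thm1} and \eqref{eq4.1}, its pairing with $\sV\Omega$ is $\nu\neq0$. Hence the weight $n-1$ variation $\cV:=W_{n-1}\cE$ has $\cF^{n-r}\cV=0$, and $\cF^{n-r-1}\cV$ is spanned by $\sV\omega$.

Finally, $\sV p_{\sv}$ has degree $g$ in $\ell$, again because $\nu\neq0$. So $\sN^{g-1}$ does not kill the period $\partial_\lambda\sV\Pi_\sv$ of $\sV\omega$. As $2(n-r-1)-(n-1)=g-1$, Lemma \ref{lem4} applies.
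\end{proof}

\begin{lem}\label{lem9}
If $\psi$ is a mirror of $G$, then $\varpi_\psi$ is a section of $\cP_G$ near $\infty$.
\end{lem}
\begin{proof}
We claim that
\[
\Pi_\alpha=\int_F\alpha\,\sG(\tau)\sum_{d_1,\ldots,d_k\geq0}\frac{t_1^{d_1}\cdots t_k^{d_k}\,\lambda^{\tilde c_1-Nd}}{\Gamma(1+\tilde c_1-Nd)\prod_i\prod_{l=1}^{d_i}(\tilde h_i-l)^N},
\]
where $d=\sum d_i$ and $\sG(\tau)=\prod_i\Gamma(1+\tilde h_i)^Nt_i^{-\tilde h_i}$. The right side satisfies \eqref{eq4.2} formally, and its initial term is $p_\alpha$. If the two sides differed, their difference would begin with a term $C_a\lambda^{-a}\neq0$ with $a>0$. Then \eqref{eq4.2} would give $\theta_i^NC_a=0$ for all $i$, and $(\partial_\ell+N\sum\theta_i)C_a=aC_a$. This is impossible, as $\partial_\ell$ and the $\theta_i$ commute and act nilpotently on $C_a$.

By the Hori--Vafa formula, proved in \cite{BCK}, the regularized quantum period of $G$ is $\sum_d(Nd)!\,J_d(0)\,t^{Nd}$. Here $J_d$ is the symmetric power series
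\[
J_d(z)=(-1)^{(k-1)d}\sum_{d_1+\cdots+d_k=d}\frac{\prod_{i<j}(z_i+d_i-z_j-d_j)}{\prod_{i<j}(z_i-z_j)\prod_i\prod_{l=1}^{d_i}(z_i+l)^N}.
\]
Applying $\partial_\lambda\sV$ to the claim gives
\[
\partial_\lambda\sV\Pi_\alpha=(-1)^r\int_F\alpha\,\sv\,\sG(\tau)\big|_{t^0}\sum_{d\geq0}\frac{(-1)^{Nd}J_d(-\tilde h)}{\Gamma(\tilde c_1-Nd)}\,\lambda^{\tilde c_1-Nd-1}.
\]
Now $1/\Gamma(\tilde c_1-Nd)=(-1)^{Nd}(Nd)!\,\tilde c_1+O(c_1^2)$. For $\alpha=\sv c_1^{g-1}$, only the terms of lowest cohomological degree survive, and we get $\partial_\lambda\sV\Pi_\alpha=\nu\,\varpi_\psi$.
\end{proof}

\begin{lem}\label{lem10}
If $\alpha\in H^*(F,\QQ)$ and $c_1\alpha=0$, then $\sV\Pi_\alpha\in\Lambda(\cP_G)$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem5} and \ref{lem2} at $t^0$, we may assume that $\alpha$ comes from $H_n(Y_U)$ or from some $H_n(Y_{B_c})$.

In the first case, take a representative lying over a finite graph in $U$. It deforms with $t$ over the same graph. So for $t$ near $t^0$, $\Pi_\alpha$ is the integral of $\omega\,d\lambda$ over a fixed class in $H_1(U,\cH_{n-1})$. We apply $\sV$ under the integral sign.

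In the second case, $\alpha$ is a combination of thimbles at critical points over $c$. All critical points of $\phi$ are nondegenerate. By the Morse lemma with parameters, the period of such a thimble is $(\lambda-u(t))^{n/2}$ times a holomorphic function of $(t,\lambda)$, where $u(t)$ is the critical value. As $\sV$ has order $r$, we get $\sV\Pi_\alpha=O(|\lambda-c|^{g/2})$ for $\lambda\to c$. But $\sV\Pi_\alpha$ is independent of $\lambda$ by Theorem \ref{thm1}, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemmas \ref{lem8} and \ref{lem9}, $\cP_G=\langle\varpi_\psi\rangle$. So \eqref{eq2.1} and Lemma \ref{lem10} give $\sV\Pi_\alpha\in\Lambda(\psi)$ whenever $c_1\alpha=0$.

Let $s_j=\sum_ih_i^j$. Since $3\leq k\leq N-3$, the ring $H^*(G)$ agrees with the polynomial ring $\QQ[s_1,s_2,s_3]$ in degrees $\leq6$. Thus $s_3$ is not divisible by $c_1=Ns_1$ in $H^*(G)$. By antisymmetrizing, $\sv s_3$ is not divisible by $c_1$ in $H^*(F)$. So there is an $\alpha\in H^{2(n-r-3)}(F,\QQ)$ with $c_1\alpha=0$ and $\int_F\alpha\,\sv s_3=1$. At $t^0$ the first term of \eqref{eq3.4} is a multiple of $c_1$, and $\ch_3(T_F)=Ns_3/6$. Theorem \ref{thm1} and \eqref{eq4.1} now give
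\[
\sV\Pi_\alpha=(-1)^{r+1}\,\frac N3\cdot\frac{\zeta(3)}{(2\pi\ay)^3}.
\]
The last assertion follows from Lemma \ref{lem1}.
\end{proof}

\subsection{Remaining questions}

The Doran--Kerr theorem covers $n\leq4$, and our counterexamples cover $n\geq6$. For $n=5$ we have proved the lifting only on smooth Fano polytopes; other reflexive polytopes are not treated here. Theorems \ref{thm3} and \ref{thm4} also suggest that \eqref{eqI2} is necessary for an arbitrary Fano manifold to have a mirror on which the symbol lifts. We have not proved this.

\end{document}
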